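\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Gevrey metrics without local immersions]{Non-existence of local
isometric immersions for Gevrey metrics in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Janet--Cartan theorem for surfaces in $\rr^3$ fails in
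every Gevrey class of order greater than one, and in every
non-quasianalytic Denjoy--Carleman class, even for $C^2$ immersions.
Moreover, each closed nowhere dense set is exactly the set of points where
some metric of the class, analytic elsewhere, has no smooth local isometric
embedding.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local solvability of the isometric immersion
equations
\begin{equation}\label{iso}
 \p_iX\cdot\p_jX=g_{ij},\quad i,j=1,2,\qquad X:\Omega\subset\rr^2\to\rr^3,
\end{equation}
where $g$ is a given Riemannian metric. When $g$ is real analytic, the
theorem of Janet \cite{J} and Cartan \cite{C} gives an analytic solution
near every point. When $g$ is only smooth, the answer depends on the Gauss
curvature $K$, because \eqref{iso} reduces to a Monge--Amp\`ere equation
which is elliptic for $K>0$ and hyperbolic for $K<0$. Smooth solutions
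exist near the points where $K\ne0$, see \cite{HH}. Lin obtained solutions
of finite smoothness for $K\ge0$ \cite{L1} and for $dK\neq0$ \cite{L2}, and
Nakamura and Maeda \cite{NM} obtained smooth ones in the second case.
Further degeneracies of finite order are treated in \cite{HHL,HK}.

On the negative side, Pogorelov \cite{P} found a $C^{2,1}$ metric with no
local $C^2$ immersion, see also \cite{NY2}. Khuri \cite{K} found smooth
Monge--Amp\`ere equations of a more general form without local solutions.
A smooth counterexample to \eqref{iso} was announced in the preprint
\cite{NY1}, but the question is listed as open in \cite{NY2,HK}. Recently
OpenAI \cite{O} constructed a $C^\infty$ metric with no smooth isometric
immersion near one point, and Luo and Wang \cite{LW} excluded $C^2$
immersions as well. In both works the metric comes from a Baire category
argument in $C^\infty$, and no bound on the growth of its derivatives is
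stated.

Thus \eqref{iso} is locally solvable for analytic metrics and not for
smooth ones, and it remains to decide what happens in between, first of all
in the Gevrey classes. The arguments of \cite{O,LW} test the equation
against perturbations which are small in finitely many derivatives. A
perturbation which is small in a Gevrey class decays faster than every power
of its frequency, so that estimates of finite order do not detect it. We
shall replace the regularity theory by a counting argument which is accurate
up to the analytic class.

We first fix the classes. Let $M=(M_k)_{k\ge0}$ be a positive sequence such
that $M_0=1$ and $\mu_k=M_k/M_{k-1}$ is nondecreasing. For $h>0$ put
\[
 \norm{f}_{M,h}=\sup_{\alpha}
 \frac{\norm{\p^\alpha f}_{L^\infty(\rr^2)}}{h^{|\alpha|}M_{|\alpha|}}.
\]
A smooth function is of class $C^M$ if on each compact set it satisfies
$|\p^\alpha f|\le Ch^{|\alpha|}M_{|\alpha|}$ for some $C$ and $h$. The
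sequence $M$ is called non-quasianalytic if $\sum1/\mu_k<\infty$, and
quasianalytic otherwise. The choice $M_k=(k!)^\kappa$ gives the Gevrey class
of order $\kappa$, which is non-quasianalytic for $\kappa>1$ and is the
analytic class for $\kappa=1$. The choice $\mu_k=k\log^2(k+1)$ gives a
non-quasianalytic class contained in all Gevrey classes of order $\kappa>1$.

Our main result is the following.

\begin{thm}\label{main}
Let $M$ be non-quasianalytic, let $E\subset\rr^2$ be closed and nowhere
dense, and let $0<\eps<1$. There is a function $G$ with
$\norm{G-1}_{M,1}\le\eps$ such that the metric
\begin{equation}\label{metric}
 g=G(x,y)^2dx^2+dy^2
\end{equation}
has no $C^2$ isometric immersion into $\rr^3$ on any neighborhood of any
point of $E$.
\end{thm}

For a smooth metric $g$ on $\rr^2$, let $\mathcal N(g)$ be the set of points
having no neighborhood with a smooth isometric immersion into $\rr^3$. It is
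closed and lies in the boundary of $\{K\ne0\}$, so it is nowhere dense. There
is no other restriction on it.

\begin{thm}\label{exact}
For $M$, $E$ and $\eps$ as above, there is a metric \eqref{metric} with
$\norm{G-1}_{M,1}\le\eps$ which is real analytic on $\rr^2\setminus E$, and
which has no $C^{2,\theta}$ isometric immersion into $\rr^3$, for any
$\theta>0$, on any neighborhood of any point of $E$. In particular
$\mathcal N(g)=E$.
\end{thm}

The hypothesis on $M$ cannot be weakened in either theorem.

\begin{cor}\label{dich}
The set $\mathcal N(g)$ has measure zero for every metric $g$ of class $C^M$
on $\rr^2$ if and only if $M$ is quasianalytic.
\end{cor}

The same proof applies to the model Monge--Amp\`ere equation.

\begin{thm}\label{MA}
For $M$ and $E$ as in Theorem \ref{main}, there is a function $K$ of class
$C^M$ such that $u_{xx}u_{yy}-u_{xy}^2=K(x,y)$ has no $C^2$ solution on any
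neighborhood of any point of $E$.
\end{thm}

\begin{rmk}
With $E=\{0\}$, Theorem \ref{main} contains the non-existence theorems of
\cite{O,LW}. Theorem \ref{exact} then gives a metric which lies in every
Gevrey class of order $\kappa>1$, is analytic except at the origin, and
cannot be smoothly immersed near the origin. We do not decide whether
$\mathcal N(g)$ is empty for all quasianalytic metrics, nor whether
$C^{2,\theta}$ can be replaced by $C^2$ in Theorem \ref{exact}.
\end{rmk}

\begin{rmk}
As in \cite{O,LW}, the building block is a disc of negative curvature
surrounded by positive curvature, and small copies of it accumulate on the
boundaries of larger ones. The use of such a boundary to find a nonzero
second fundamental form goes back to \cite{NY1}. The conservation laws of
Lemma \ref{legendre} are those of \cite[Lemma 2.3]{LW}. The obstruction on
one block is different. We show that, up to an error $2^{-k}$, the solutions
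outside a small central square are described by $O(k^2)$ bits, whereas
perturbations of the metric inside that square transmit many more. The
multiplier identity behind this is in the tradition of Friedrichs \cite{F}
and Morawetz \cite{Mo}. The counting is of the kind introduced by Kolmogorov
and Tikhomirov \cite{KT} and used by Mandache \cite{Ma} for inverse problems.
\end{rmk}

In Section \ref{sec2} we prove a non-solvability theorem for a quasi-linear
system of mixed type. In Section \ref{sec3} we deduce the results above by a
partial Legendre transformation. Three lemmas used on the way are proved in
Section \ref{sec4}.


\section{Non-solvability of quasi-linear systems of mixed type}\label{sec2}

Fix a non-quasianalytic sequence $M$. Let $\cD$ be the space of compactly
supported functions $f$ with $\norm f_{M,h}<\infty$ for all $h>0$. We use
three standard facts. First, $M_jM_k\le M_{j+k}$, and hence
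\begin{equation}\label{prod}
 \norm{f_1f_2}_{M,2h}\le\norm{f_1}_{M,h}\norm{f_2}_{M,h}.
\end{equation}
Second, $\cD$ contains cutoff functions $0\le\chi\le1$ equal to $1$ near a
given compact set and supported in a given neighborhood of it. Indeed, one
chooses a decreasing summable sequence $d_k$ with $d_k\mu_k\to\infty$, and
\cite[Theorem 1.4.2]{H} gives cutoffs with
$|\p^\alpha\chi|\le C^{|\alpha|}/(d_1\cdots d_{|\alpha|})$. Third,
$\mu_k/k\to\infty$, because $1/\mu_k$ is monotone and summable. Therefore
\begin{equation}\label{subexp}
 \sup_k\,\lambda^k/M_k=e^{o(\lambda)}\quad\text{as }\lambda\to\infty .
\end{equation}

Write $Q_r=[-r,r]^2$. The $C^j$ norm of a function is the largest of the
supremum norms of its partial derivatives of order at most $j$. Let
$H_0(t,P)$ and $H_1(t,P)$ be smooth on $Q_{1/2}$, with
\[
 \p_P^2H_0(0,0)=H_1(0,0)=1.
\]
Given $b,c>0$ and a function $\gamma(s,Y)$, we consider the system for
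$w(s,\tau)$, $P(s,\tau)$
\begin{equation}\label{sys}
 \begin{cases}
 c\,w_s+\p_\tau\big[\p_PH_0+\gamma(s,w)\,\p_PH_1\big]=0,\\[2pt]
 c\,P_s+\p_\tau\big[\gamma_Y(s,w)\,H_1\big]=0,
 \end{cases}
\end{equation}
where $H_0$, $H_1$ and their derivatives are evaluated at $(b\tau,P)$. We
call a pair $(w,P)\in C^1(Q_3)$ \emph{admissible} if
\begin{equation}\label{adm}
 w(0,0)=0,\qquad \norm{w-\tau}_{C^1(Q_3)}\le\eta,\qquad
 \norm{P}_{C^1(Q_3)}\le\eta .
\end{equation}

\begin{thm}\label{block}
There is $\eta\in(0,\frac1{100})$, depending only on $H_0$ and $H_1$, with
the following property. For all $c,h,\eps>0$ and $0<b\le\eta$ there is
$\gamma\in\cD$, supported in $(-5,5)^2$, with $\gamma\not\equiv0$ and
$\norm\gamma_{M,h}\le\eps$, for which \eqref{sys} has no admissible solution.
\end{thm}

Choose $\Gamma\in\cD$, supported in $(-5,5)^2$, such that
\[
 \Gamma(s,Y)=\tfrac12(1-s^2)Y^2-\tfrac1{12}Y^4\quad\text{on }Q_4 .
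\]
Fix $0<\delta\le\min(\eta,c/2)$ with $\delta^2(\norm\Gamma_{M,h}+1)\le\eps$.
We look for $\gamma=\delta^2(\Gamma+F)$, where $F\in\cD$ is supported in a
small square and $\norm F_{M,h}\le1$. Put
\[
 U=(\delta w,P),\qquad \sigma=\delta/c\le\tfrac12,\qquad
 J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
\[
 \cH(s,\tau,U)=H_0+\delta^2\Gamma(s,w)H_1,\qquad
 f[F,U]=\big(\delta F_Y(s,w)H_1,\ \delta^2F(s,w)\p_PH_1\big).
\]
Then \eqref{sys} becomes
\begin{equation}\label{ham}
 U_s+\sigma J\,\p_\tau\big(\nabla_U\cH+f[F,U]\big)=0.
\end{equation}
If $U$ and $U'$ are admissible solutions for $F$ and $F'$, then $V=U-U'$
satisfies
\begin{equation}\label{diff}
 \cL V:=V_s+\sigma\,\p_\tau(JSV)
 =-\sigma J\,\p_\tau\big(f[F,U]-f[F',U']\big),
\end{equation}
where $S=\int_0^1D_U^2\cH(s,\tau,U'+\xi V)\,d\xi$ is a symmetric matrix of
class $C^1$. Convex combinations of admissible pairs are admissible, and along
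an admissible pair
\[
 D_U^2\cH=\begin{pmatrix}(1-s^2-w^2)H_1&\delta\Gamma_Y\p_PH_1\\
 \delta\Gamma_Y\p_PH_1&\p_P^2H_0+\delta^2\Gamma\p_P^2H_1\end{pmatrix}.
\]
Since $b,\delta\le\eta$, this matrix differs from
$S^\circ=\diag(1-s^2-\tau^2,1)$ by $O(\eta)$ in $C^1(Q_3)$, with a constant
depending only on $H_0$ and $H_1$. We now fix $\eta$ so small that, in the
operator norm on $Q_3$,
\begin{equation}\label{close}
 |S-S^\circ|,\ \ |\p_s(S-S^\circ)|,\ \ |\p_\tau(S-S^\circ)|\le\tfrac1{100},
\end{equation}
and that every admissible pair satisfies
\begin{equation}\label{jac}
 |H_1/w_\tau-1|\le\tfrac1{10}.
\end{equation}

In the next two lemmas, $S$ is any symmetric $C^1$ matrix satisfying
\eqref{close}, and the constants depend only on $\sigma$. The operator $\cL$
is elliptic near the frame
\[
 \cA=\{2\le\max(|s|,|\tau|)\le\tfrac52\},
\]
and it is strictly hyperbolic in $Q_{1/2}$. More precisely, in $Q_{1/2}$ the
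matrix $\sigma JS$ has the eigenvalues
$\lambda_\pm=\sigma(S_{12}\pm\sqrt{S_{11}S_{22}})$, and
\begin{equation}\label{speed}
 \sigma/2\le\pm\lambda_\pm\le1 .
\end{equation}
In the variables $R_\pm=\sqrt{S_{11}}\,V_1\pm\sqrt{S_{22}}\,V_2$, the equation
$\cL V=0$ takes the form
\begin{equation}\label{char}
 (\p_s+\lambda_\pm\p_\tau)R_\pm=\beta_\pm\cdot(R_+,R_-),
\end{equation}
with continuous coefficients $|\beta_\pm|\le C$.

Our basic estimate says that $V$ is controlled outside a small square by its
values on $\cA$, whatever the source inside the square may be.

\begin{lem}\label{energy}
Every $V\in C^1(Q_3;\rr^2)$ satisfies
\begin{equation}\label{en1}
 \norm V_{L^2(Q_2)}\le C\big(\norm V_{L^2(\cA)}+\norm{\cL V}_{L^2(Q_3)}\big).
\end{equation}
Moreover, there is $r\in(0,\frac1{16}]$, depending only on $\sigma$, such
that if $\cL V=0$ outside $Q_r$, then
\begin{equation}\label{en2}
 \norm V_{L^2(Q_2\setminus Q_r)}\le C\norm V_{L^2(\cA)}.
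\end{equation}
\end{lem}

\begin{proof}
Let $\cB=\sigma sS-2\tau J$ and $A=JS$. Both $\cB$ and
$\cB A=\sigma sSJS-2\tau S$ are symmetric. Furthermore,
\[
 \cB_s=\sigma(S+sS_s),\qquad
 \cB A_\tau-\cB_\tau A=2S-2\tau S_\tau+\sigma s\,(SJS_\tau-S_\tau JS),
\]
and the last bracket is antisymmetric. Hence
\begin{equation}\label{id}
 2\ip{\cB V}{\cL V}=\p_s\ip{\cB V}V+\sigma\p_\tau\ip{\cB AV}V
 +\sigma\ip{(S-sS_s-2\tau S_\tau)V}V .
\end{equation}
We have
$S^\circ-sS^\circ_s-2\tau S^\circ_\tau=\diag(1+s^2+3\tau^2,1)$. By
\eqref{close}, the last term of \eqref{id} is therefore at least
$\frac\sigma2|V|^2$ on $Q_3$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on
$Q_2$ and supported in $Q_{5/2}$. Integration of \eqref{id} against $\chi$
and Young's inequality give \eqref{en1}.

Suppose now that $\cL V=0$ outside $Q_r$, where $r\le\frac1{16}$. Let
$0\le\chi_r\le1$ be equal to $1$ on $Q_r$ and supported in $Q_{2r}$, with
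$|\nabla\chi_r|\le C/r$. Since $|\cB|\le Cr$ on $Q_{2r}$, integration of
\eqref{id} against $\chi-\chi_r$ gives
\begin{equation}\label{hole}
 \int_{Q_2\setminus Q_{2r}}|V|^2\le C\int_{\cA}|V|^2
 +C\int_{Q_{2r}\setminus Q_r}|V|^2 ,
\end{equation}
with $C$ independent of $r$.

To bound the last integral, fix a sign and let $\tau=\phi(s,\xi)$ solve
$\phi_s=\lambda_\pm(s,\phi)$, $\phi(0,\xi)=\xi$, for $|s|,|\xi|\le\frac14$. By
\eqref{speed} these curves stay in $Q_{1/2}$ and cover $Q_{1/8}$. Also
$C^{-1}\le\phi_\xi\le C$, since $\lambda_\pm$ is bounded in $C^1$. Along each
curve both $s$ and $\tau$ are monotone. So the part of the curve outside $Q_r$
corresponds to at most two intervals of $s$, each of length at least
$\frac18$. On such an interval $I$, equation \eqref{char} gives
$|dR_\pm/ds|\le C|V|$, whence
\[
 \sup_I|R_\pm|^2\le C\int_I|V|^2\,ds .
\]
We integrate this over $I\cap[-2r,2r]$ and then in $\xi$. Adding the results
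for the two signs, we get
\[
 \int_{Q_{2r}\setminus Q_r}|V|^2\le Cr\int_{Q_{1/2}\setminus Q_r}|V|^2 .
\]
For small $r$, this and \eqref{hole} imply \eqref{en2}.
\end{proof}

From now on $r$ is fixed as in Lemma \ref{energy}. We shall take $F$ supported
in $Q_{r/2}$. By \eqref{adm} we have $|w-\tau|\le\eta(|s|+|\tau|)$, so that
$f[F,U]$ is then supported in the interior of $Q_r$.

The second ingredient states that $O(k)$ point values determine a solution on
$\cA$ up to an error of order $2^{-k}$.

\begin{lem}\label{interp}
There is $C_0\ge1$, and for each $k\ge1$ there is a set $\Sigma_k\subset Q_3$
of at most $C_0k$ points, independent of $S$, with the following property. If
$V\in C^1(Q_3;\rr^2)$, $|V|\le1$ and $\cL V=0$ outside $Q_r$, then
\[
 \sup_{\cA}|V|\le C_02^{-k}+C_0^k\max_{\Sigma_k}|V| .
\]
\end{lem}

The third ingredient is a large family of perturbations which can be told
apart from $\cA$. Here and below, constants may depend on all the data fixed
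so far, but not on $n$, $a$ or the solutions.

\begin{lem}\label{family}
For all large $n$ there is a linear map $a\mapsto F_a$ from $\rr^n$ to $\cD$,
with $\supp F_a\subset Q_{r/2}$, such that
\begin{equation}\label{size}
 \norm{F_a}_{C^2}\le Cn^4|a|_\infty,\qquad
 \norm{F_a}_{M,h}\le e^{o(n)}|a|_\infty ,
\end{equation}
and such that the following holds. If $U$ and $U'$ are admissible solutions of
\eqref{ham} for $F_a$ and $F_{a'}$, and
$\nu=\max(\norm{F_a}_{C^2},\norm{F_{a'}}_{C^2})\le1$, then
\begin{equation}\label{stab}
 |a-a'|_1\le C\big(\norm{U-U'}_{L^2(\cA)}+\nu^2\big).
\end{equation}
\end{lem}

Lemmas \ref{interp} and \ref{family} are proved in Section \ref{lemmas}.

\begin{proof}[{\bf Proof of Theorem \ref{block}}]
For an admissible $U$, the restriction $U|_{\Sigma_k}$ is a point of a cube
$[-1,1]^{2|\Sigma_k|}$, whose dimension is at most $2C_0k$. We divide this cube
into at most $2^{C_1k^2}$ cells of side at most $(2C_0)^{-k}$, where $C_1$ is
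independent of $k$. Let $U$ and $U'$ be admissible solutions for two
perturbations supported in $Q_{r/2}$, and suppose that they fall in the same
cell. Then $|U-U'|\le1$, and \eqref{diff} and Lemma \ref{interp} give
\begin{equation}\label{cell}
 \norm{U-U'}_{L^2(\cA)}\le C2^{-k}.
\end{equation}

Fix an integer $L>16C_1$. For a large integer $m$, put $k=4m$ and $n=Lm$, and
let $a$ range over the grid
\[
 \{2^{-3m}i:\ i=1,\dots,2^m\}^n .
\]
On this grid $|a|_\infty\le2^{-2m}$. By \eqref{size}, we have
$\norm{F_a}_{C^2}\le Cm^42^{-2m}\le1$ and $\norm{F_a}_{M,h}\le1$ when $m$ is
large.

Suppose that \eqref{ham} has an admissible solution for every one of these
$F_a$. The grid has $2^{Lm^2}$ points, while there are at most $2^{16C_1m^2}$
cells. So two distinct points $a$ and $a'$ have solutions in the same cell. By
\eqref{stab} and \eqref{cell},
\[
 2^{-3m}\le|a-a'|_1\le C\big(2^{-4m}+m^82^{-4m}\big),
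\]
which is false for large $m$. Hence there is no admissible solution for some
$F_a$, and we take $\gamma=\delta^2(\Gamma+F_a)$. This function is not zero,
since it equals $\delta^2\Gamma$ outside $Q_{r/2}$.
\end{proof}


\section{Non-existence of local isometric immersions}\label{sec3}

Let $X$ be a $C^2$ isometric immersion of a smooth metric \eqref{metric}. The
vectors
\[
 e_1=X_x/G,\qquad e_2=X_y,\qquad e_3=e_1\times e_2
\]
form an orthonormal frame of class $C^1$. Let $\Pi_{ij}=e_3\cdot\p_i\p_jX$.
Differentiation of \eqref{iso} gives $e_1\cdot de_2=G_y\,dx$, so that
\begin{equation}\label{frame}
 de_2=G_y\,e_1\,dx+(\Pi_{12}\,dx+\Pi_{22}\,dy)\,e_3 .
\end{equation}
Taking the exterior derivative of $e_1\cdot de_2=G_y\,dx$ in the sense of
distributions, we get
$(e_3\cdot de_1)\wedge(e_3\cdot de_2)=-G_{yy}\,dx\wedge dy$. Both sides are
continuous, so the Gauss equation
\begin{equation}\label{gauss}
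 \Pi_{11}\Pi_{22}-\Pi_{12}^2=-GG_{yy}
\end{equation}
holds pointwise.

We now perform the partial Legendre transformation of a height function
$e\cdot X$ in the variable $y$. The resulting system appears in
\cite[Lemma 2.3]{LW}; we include a short derivation. Put
\[
 H(t,P)=\Big(\frac1{1-t^2}+(1-t^2)P^2\Big)^{1/2}.
\]

\begin{lem}\label{legendre}
Let $e$ be a constant unit vector with $\rho=e\cdot e_3>0$, and set
\[
 q=e\cdot e_1,\qquad t=e\cdot e_2,\qquad P=\frac q{(1-t^2)\rho}.
\]
Where $t_y\neq0$, regard $y$ and $P$ as $C^1$ functions of $(x,t)$. Then
\begin{equation}\label{cons}
 y_x+\p_t\big[G(x,y)\,\p_PH(t,P)\big]=0,\qquad
 P_x+\p_t\big[G_y(x,y)\,H(t,P)\big]=0 .
\end{equation}
\end{lem}

\begin{proof}
Since $q^2+t^2+\rho^2=1$, we have $H=1/\rho$ and $\p_PH=q$. Therefore
\[
 d(e\cdot X-ty)=G\,\p_PH\,dx-y\,dt .
\]
Next, let $\vartheta$ be a local longitude of $e_2$ about the axis $e$. Then
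\[
 de_2=\frac{e-te_2}{1-t^2}\,dt+(e\times e_2)\,d\vartheta .
\]
The scalar product with $e_1$ gives
$G_y\,dx=q(1-t^2)^{-1}dt-\rho\,d\vartheta$, that is,
\[
 d\vartheta=P\,dt-G_yH\,dx .
\]
The equations \eqref{cons} express that these two exact forms are closed.
\end{proof}

The next lemma provides a point near which the transformation can be used.

\begin{lem}\label{point}
Let $R$ be an open rectangle with sides parallel to the axes. Suppose that
$G-1$ vanishes to infinite order on $\p R$, but not identically in $R$. If $X$
is a $C^2$ isometric immersion near $\overline R$, then $\Pi_{22}\neq0$ at some
point of $\p R$.
\end{lem}

\begin{proof}
Suppose that $\Pi_{22}=0$ on $\p R$. Then $\Pi_{12}=0$ on $\p R$ by
\eqref{gauss}, and $de_2=0$ there by \eqref{frame}. So $X_y$ is equal to a
constant unit vector $e$ on $\p R$, and $e\cdot X-y$ is constant on $\p R$.
Consequently the mean value of $e\cdot X_y$ on each vertical segment across $R$
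is $1$. As $|X_y|=1$, this forces $X_y=e$ in $R$. Now \eqref{frame} gives
$G_y=0$, and so $G\equiv1$ in $R$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We use Theorem \ref{block} with $H_0=H_1=H$, and let $\eta$ be the constant
given there.

\medskip
{\bf Step 1.} We construct $G$. Enumerate all pairs $(B_j,c_j)$, $j\ge1$, where
$B_j$ is an open disc with rational center and radius, and $c_j$ is a positive
rational number. We choose rectangles
\[
 R_j=\{|x-x_j|<5\ell_j^2,\ |y-y_j|<5\ell_j\},\qquad
 \ell_j\le1,\quad c_j\ell_j\le\eta,
\]
by induction. If $B_j$ is covered by the closures of the earlier rectangles, we
skip the index $j$. Otherwise, since $E$ is nowhere dense, we can choose
$\overline{R_j}\subset B_j$ disjoint from $E$ and from those closures.

Let $\gamma_j$ be given by Theorem \ref{block} with $c=c_j$, $b=c_j\ell_j$ and
$h=\ell_j^2/j$, and with $2^{-j}\eps$ in place of $\eps$. Define
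\[
 G=1+\sum_j\gamma_j\Big(\frac{x-x_j}{\ell_j^2},\frac{y-y_j}{\ell_j}\Big).
\]
The $j$-th term belongs to $\cD$, and its norm $\norm\cdot_{M,1/j}$ is at most
$2^{-j}\eps$. Hence
\begin{equation}\label{Gnorm}
 \norm{G-1}_{M,1}\le\eps,\qquad \norm{G-1}_{M,h}<\infty\quad\text{for all }h>0.
\end{equation}

The closed set $Z=\rr^2\setminus\bigcup R_j$ contains $E$ and every $\p R_j$,
and $G-1$ vanishes to infinite order on $Z$. An open disc containing a point of
$Z$ is not covered by finitely many $\overline{R_j}$. Indeed, by connectedness
it would then lie in one $\overline{R_j}$, and hence in $R_j$. It follows that
\begin{equation}\label{dense}
 \parbox{0.8\textwidth}{for every $p\in Z$ and every rational $c>0$, each
 neighborhood of $p$ contains some $\overline{R_j}$ with $c_j=c$.}
\end{equation}

\medskip
{\bf Step 2.} Suppose that $X$ is a $C^2$ isometric immersion of an open set
which meets $E$. By \eqref{dense} this set contains some $\overline{R_i}$. Lemma
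\ref{point} gives $p\in\p R_i\subset Z$ with $\Pi_{22}(p)\ne0$. After a
reflection of $\rr^3$ we may assume that $c_*=\Pi_{22}(p)>0$. Choose a rational
$c>0$ with $|c/c_*-1|<\eta/3$. By \eqref{dense} there is a sequence of
rectangles $R_j$ with $c_j=c$ which shrink to $p$. All limits below are taken
along this sequence.

For large $j$, we apply Lemma \ref{legendre} on $\overline{R_j}$ with
$e=e_3(x_j,y_j)$, and we rescale by
\[
 x=x_j+\ell_j^2s,\qquad y=y_j+\ell_jY,\qquad t=c\,\ell_j\tau .
\]
As a function of $(s,Y)\in Q_5$, the variable $\tau$ vanishes at the origin and
satisfies, uniformly on $Q_5$,
\[
 \tau_s=\frac{\ell_j}c\,e\cdot X_{xy}\to0,\qquad
 \tau_Y=\frac1c\,e\cdot X_{yy}\to\frac{c_*}c .
\]
So for large $j$ we can solve for $Y=w(s,\tau)$ on $Q_3$. We have $w(0,0)=0$,
and $w\to(c/c_*)\tau$ in $C^1(Q_3)$. The function $P$ vanishes at $(x_j,y_j)$,
and its first derivatives in $(x,y)$ are bounded independently of $j$. As a
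function of $(s,\tau)$, it therefore tends to $0$ in $C^1(Q_3)$. Thus $(w,P)$ is
admissible for large $j$.

Finally, $G=1+\gamma_j(s,Y)$ on $R_j$. In the new variables, the two equations
\eqref{cons}, multiplied by $c\ell_j$ and $c\ell_j^2$ respectively, are exactly
\eqref{sys} with $\gamma=\gamma_j$ and $b=c\ell_j$. This contradicts the choice
of $\gamma_j$.
\end{proof}

To make the metric analytic outside $E$, we need Whitney's approximation
theorem \cite{W} with control of all derivatives at once. Its proof is given in
Section \ref{lemmas}.

\begin{lem}\label{whitney}
Let $f$ satisfy $\norm f_{M,h}<\infty$ for all $h>0$, and let $\omega$ be a
positive continuous function on an open set $\Omega\subset\rr^2$. There is a
real analytic function $\tilde f$ on $\Omega$ such that
$|\p^\alpha(\tilde f-f)|\le\omega M_{|\alpha|}$ on $\Omega$ for all $\alpha$.
\end{lem}

\begin{proof}[{\bf Proof of Theorem \ref{exact}}]
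We may assume that $E\ne\emptyset$. Let $\Omega=\rr^2\setminus E$. Since
$\Omega$ is dense, there is a sequence $p_j\in\Omega$ with $\dist(p_j,E)\to0$
which accumulates at every point of $E$. The set $E'=E\cup\{p_j:j\ge1\}$ is
closed and nowhere dense. Let $G$ be the function constructed above for $E'$
and $\eps/2$.

Let $D_j$ be the closed disc with center $p_j$ and radius
$\frac12\dist(p_j,E)$. There is $\eps_j>0$ such that, whenever
$|\tilde G-G|\le\eps_j$ on $D_j$, the metric $\tilde G^2dx^2+dy^2$ has no
isometric immersion of $D_j$ with $\norm X_{C^{2,1/j}(D_j)}\le j$. Otherwise the
Arzel\`a--Ascoli theorem would give a $C^2$ isometric immersion of
$G^2dx^2+dy^2$ near $p_j$.

The discs $D_j$ are locally finite in $\Omega$. So we can choose a positive
continuous function $\omega$ on $\Omega$ with
\[
 \omega\le\min\big(\eps/2,\dist(\cdot,E)^2\big),\qquad
 \omega\le\eps_j\ \text{ on }D_j .
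\]
By \eqref{Gnorm}, Lemma \ref{whitney} applies to $f=G$. Put $\tilde G=\tilde f$
on $\Omega$ and $\tilde G=G$ on $E$. On $\Omega$, each derivative of
$\tilde G-G$ is $O(\dist(\cdot,E)^2)$. Hence $\tilde G-G$ is smooth on $\rr^2$
and flat on $E$, and $\norm{\tilde G-1}_{M,1}\le\eps$.

If $X$ were a $C^{2,\theta}$ isometric immersion of $\tilde G^2dx^2+dy^2$ near a
point of $E$, the norms $\norm X_{C^{2,1/j}(D_j)}$ would be bounded along a
subsequence. This contradicts the choice of $\eps_j$. Near each point of
$\Omega$, the Janet--Cartan theorem gives an analytic isometric embedding.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{dich}}]
If $M$ is non-quasianalytic, apply Theorem \ref{main} to a set $E$ of positive
measure. Let now $M$ be quasianalytic. The function $K(\det g)^2$ is a
polynomial in the $g_{ij}$ and their derivatives of order at most two. It
therefore belongs to the class defined by $(M_{k+2}/M_2)_{k\ge0}$, which is also
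quasianalytic. If its zero set has positive measure, then it is flat at a
density point of that set, and it vanishes identically by the Denjoy--Carleman
theorem \cite[Theorem 1.3.8]{H}. Thus either $g$ is flat or $K\ne0$ almost
everywhere. In both cases $\mathcal N(g)$ has measure zero.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{MA}}]
Construct $G$ as in Step 1 above, but with $H_0=P^2/2$ and $H_1=1$, and with the
sequence $M'$ whose ratios are $\mu_1,\mu_1,\mu_1,\mu_2,\mu_3,\dots$ in place of
$M$. Since $M'_{k+2}=\mu_1^2M_k$, the function $K=-G_{yy}$ is of class $C^M$.

Suppose that $u$ is a $C^2$ solution on an open set which meets $E$, and hence
contains some $\overline{R_i}$. We claim that $u_{yy}\ne0$ at some $p\in\p R_i$.
If not, then $u_{xy}=0$ on $\p R_i$ too, because $K=0$ there. After subtracting
a linear function we may assume that $u_y=0$ on $\p R_i$. Stokes' formula for
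$x^2u_y\,du_x$ gives
\[
 0=\int_{R_i}x^2K=\int_{R_i}x^2\,du_x\wedge du_y
 =\int_{R_i}2x\,u_yu_{xy}=-\int_{R_i}u_y^2 .
\]
So $K=0$ in $R_i$, which contradicts $\gamma_i\not\equiv0$. This proves the
claim. Replacing $u$ by $-u$ if necessary, we may assume that
$c_*=u_{yy}(p)>0$.

On $R_j$ put $t=u_y-u_y(x_j,y_j)$ and $P=u_x-u_x(x_j,y_j)$. The forms
$P\,dx-y\,dt$ and $P\,dt-G_y\,dx$ are closed, the second one by the equation. In
the coordinates $(x,t)$ this reads
\[
 y_x+P_t=0,\qquad P_x+\p_t\big[G_y(x,y)\big]=0 .
\]
The rescaling of Step 2 now gives an admissible solution of \eqref{sys} with
$\gamma=\gamma_j$, which is a contradiction.
\end{proof}


\section{Technical lemmas}\label{sec4}\label{lemmas}

It remains to prove Lemmas \ref{interp}, \ref{family} and \ref{whitney}. For the
first one we use the representation theorem of Bers and Nirenberg \cite{BN}, see
also \cite[Part II, Chapter 6]{BJS}.

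\begin{thm}[Bers--Nirenberg]\label{rep}
Let $W$ be a complex-valued $C^1$ function on a closed disc $D$ with center
$z_0$ and radius $\frac12$. Suppose that $|W_{\bar z}|\le k_0|W_z|+k_1|W|$,
where $k_0<1$. Then $W=e^{\psi}\,(\Theta\circ\Xi)$ in the interior of $D$. Here
$\Theta$ is holomorphic in the unit disc, $|\psi|\le C$, and $\Xi$ is a
homeomorphism of $D$ onto the closed unit disc with $\Xi(z_0)=0$ and
\[
 C^{-1}|z-z'|^{1/\theta}\le|\Xi(z)-\Xi(z')|\le C|z-z'|^\theta .
\]
The constants $C$ and $\theta>0$ depend only on $k_0$ and $k_1$.
\end{thm}

\begin{proof}[{\bf Proof of Lemma \ref{interp}}]
Let $D$ be the disc of radius $\frac12$ about a point $z_0\in\cA$. On $D$ we
have $S_{11}\le-1$ and $S_{22}\ge\frac12$. Writing $V=(v,u)$, we obtain from
$\cL V=0$
\begin{align*}
 v_s&=-\sigma(S_{12}v_\tau+S_{22}u_\tau)+O(|V|),\\
 u_s&=-\sigma(S_{11}v_\tau+S_{12}u_\tau)+O(|V|).
\end{align*}
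Hence
\[
 u_sv_\tau-u_\tau v_s=\sigma\big(S_{22}u_\tau^2-S_{11}v_\tau^2\big)
 +O(|V||V_\tau|),
\]
and so $|\nabla V|^2\le C(u_sv_\tau-u_\tau v_s)+C|V|^2$. For $W=u+iv$ and
$z=s+i\tau$ this means that
\[
 |W_z|^2+|W_{\bar z}|^2\le C\big(|W_z|^2-|W_{\bar z}|^2\big)+C|W|^2 .
\]
Thus Theorem \ref{rep} applies, with constants depending only on $\sigma$. In
particular $|\Theta|\le C$, and there is $\varrho\in(0,\frac12)$, depending only
on $\sigma$, such that $|\Xi(z)|\le\frac1{10}$ for $|z-z_0|\le\varrho$.

Let $z_j=z_0+j\varrho/k$ and $\xi_j=\Xi(z_j)$ for $1\le j\le k$. Let $\Theta_k$
be the Lagrange polynomial which interpolates $\Theta$ at these points. For
$|\xi|\le\frac1{10}$, Hermite's formula gives
\[
 |\Theta(\xi)-\Theta_k(\xi)|=\bigg|\frac1{2\pi i}\oint_{|\xi'|=1/2}
 \frac{\Theta(\xi')}{\xi'-\xi}\prod_{j=1}^k\frac{\xi-\xi_j}{\xi'-\xi_j}\,d\xi'
 \bigg|\le C2^{-k}.
\]
The denominators in Lagrange's formula satisfy
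\[
 \prod_{l\ne j}|\xi_j-\xi_l|\ge C^{-k}
 \Big(\frac{(j-1)!\,(k-j)!}{k^{k-1}}\Big)^{1/\theta}
 \ge C^{-k}(2e)^{-k/\theta}.
\]
So $|\Theta_k(\xi)|\le C^k\max_j|\Theta(\xi_j)|$ for $|\xi|\le\frac1{10}$. Since
$|\psi|\le C$, we conclude that
\[
 \sup_{|z-z_0|\le\varrho}|V|\le C2^{-k}+C^k\max_j|V(z_j)| .
\]
Cover $\cA$ by finitely many discs of radius $\varrho$ with centers in $\cA$, and
let $\Sigma_k$ consist of all the corresponding points $z_j$. This set does not
depend on $S$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{family}}]
We proceed in four steps.

\medskip
{\bf Step 1.} We define $F_a$. Let $\varphi\ge0$ be a Schwartz function on $\rr$
with $\int\varphi=1$, whose Fourier transform is supported in $[-1,1]$. Then
$|\varphi^{(k)}|\le1$ for all $k$. Let $\zeta\in\cD$ be supported in $Q_{r/2}$,
with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{r/4}$. Put
\[
 d=\frac r{20n},\qquad y_j=2jd,\qquad N=\frac\Lambda d,\qquad
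 \varphi_N(x)=N\varphi(Nx),
\]
where $\Lambda\ge1$ will be fixed in Step 4, independently of $n$. The intervals
$[y_j,y_j+d]$, $1\le j\le n$, are disjoint and lie in $[0,r/4]$. Define
\[
 T_a(s,Y)=\varphi_N(s)\sum_{j=1}^na_j\int_{y_j}^{y_j+d}\varphi_N(Y-y)\,dy,
 \qquad F_a=\zeta\,T_a .
\]
We have $|\p^\alpha T_a|\le N^{|\alpha|+2}|a|_\infty$. This gives the first bound
in \eqref{size}. By \eqref{prod} it also gives $F_a\in\cD$ and
\[
 \norm{F_a}_{M,h}\le\norm\zeta_{M,h/2}\,N^2|a|_\infty\,
 \sup_k\frac{(2N/h)^k}{M_k}.
\]
Since $N$ is a fixed multiple of $n$, the second bound follows from
\eqref{subexp}.

\medskip
{\bf Step 2.} We construct a test function. Let $U=(\delta w,P)$ and $U'$ be as
in the lemma, let $\cL$ be the operator \eqref{diff} of this pair, and put
$\bar a=a-a'$. Choose $\psi_0:\rr\to[-1,1]$ with Lipschitz constant at most
$1/d$ such that
\[
 \psi_0(y_j)=\operatorname{sgn}\bar a_j,\qquad \psi_0(y_j+d)=0,
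 \qquad 1\le j\le n .
\]
Consider the Cauchy problem
\[
 \cL\Psi=0,\qquad \Psi(0,\tau)=\big(\psi_0(w(0,\tau)),0\big).
\]
We integrate \eqref{char} along the characteristics, which form $C^1$ flows, and
solve the resulting Volterra equations by iteration. By \eqref{speed} this gives
a continuous distributional solution on $\{|s|+|\tau|\le\frac12\}\supset Q_{1/4}$,
with $|\Psi|\le C$. The same integral equations show that
$|\Psi(s,\tau)-\Psi(0,\tau)|\le C|s|/d$, because the initial value has Lipschitz
constant at most $2/d$. As $|w_s|\le1$, we get
\begin{equation}\label{Psi}
 |\Psi|\le C,\qquad |\Psi_1(s,\tau)-\psi_0(w(s,\tau))|\le C|s|/d
 \quad\text{on }Q_{1/4}.
\end{equation}
The constants here do not depend on $\Lambda$.

Since $(J\Psi)_s+\sigma(S\Psi)_\tau=0$, there is $\Phi\in C^1(Q_{1/4};\rr^2)$ with
\[
 \Phi_\tau=J\Psi,\qquad \Phi_s=-\sigma S\Psi,\qquad \Phi(0,0)=0 .
\]
It satisfies $|\Phi|\le C$ and the adjoint equation
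$\Phi_s+\sigma SJ\Phi_\tau=0$.

\medskip
{\bf Step 3.} We claim that
\begin{equation}\label{upper}
 \Big|\int\ip{f[F_{\bar a},U]}\Psi\,ds\,d\tau\Big|
 \le C\big(\norm V_{L^2(\cA)}+\nu^2\big),\qquad V=U-U'.
\end{equation}
Put $f_*=f[F_a,U]-f[F_{a'},U']$. This function is supported in the interior of
$Q_r$, and $\cL V=-\sigma J\p_\tau f_*$. We test the last equation with
$\chi_r\Phi$, where $\chi_r$ is the cutoff from the proof of Lemma \ref{energy}.
By the adjoint equation,
\[
 \sigma\int\ip{f_*}\Psi
 =-\int\ip V{(\p_s\chi_r)\Phi+\sigma(\p_\tau\chi_r)SJ\Phi}.
\]
The integrand on the right vanishes outside $Q_{2r}\setminus Q_r$. So
\eqref{en2} gives
\begin{equation}\label{test}
 \Big|\int\ip{f_*}\Psi\Big|\le C\norm V_{L^2(\cA)}.
\end{equation}
Next, $|\p_\tau f_*|\le C\nu$ by \eqref{adm}, and \eqref{en1} yields
\[
 \norm V_{L^2(Q_2)}\le C\big(\norm V_{L^2(\cA)}+\nu\big).
\]
Finally, $f[F,U]$ is linear in $F$, so that
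\[
 f_*-f[F_{\bar a},U]=f[F_{a'},U]-f[F_{a'},U'] .
\]
This difference is supported in $Q_r$ and bounded by $C\nu|V|$. Its integral
against $\Psi$ is therefore at most $C\nu(\norm V_{L^2(\cA)}+\nu)$. Together with
\eqref{test} and $\nu\le1$, this proves \eqref{upper}.

\medskip
{\bf Step 4.} We bound the same integral from below. Use $Y=w(s,\tau)$ as a
variable in place of $\tau$. On $Q_{r/2}$ set
\[
 \Upsilon(s,Y)=\zeta(s,Y)\,H_1\Psi_1/w_\tau,
\]
and extend this function by zero to $\rr^2$. The terms in which $T_{\bar a}$ is
not differentiated contribute at most
$C\norm{T_{\bar a}}_{L^1(\rr^2)}\le Cd\,|\bar a|_1$. Hence
\begin{equation}\label{split}
 \frac1\delta\int\ip{f[F_{\bar a},U]}\Psi\,ds\,d\tau
 \ge\int\Upsilon\,\p_YT_{\bar a}\,ds\,dY-Cd\,|\bar a|_1 ,
\end{equation}
where
\[
 \p_YT_{\bar a}=\sum_j\bar a_j\,\varphi_N(s)
 \big[\varphi_N(Y-y_j)-\varphi_N(Y-y_j-d)\big].
\]
For $y\in[0,r/4]$ and all $(s,Y)\in\rr^2$ we have
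\[
 |\Upsilon(s,Y)-\psi_0(y)|\le\frac1{10}+\frac Cd\big(|s|+|Y-y|\big).
\]
On $Q_{r/2}$ this follows from \eqref{jac}, \eqref{Psi}, the Lipschitz bound for
$\psi_0$, and $\zeta(0,y)=1$. Outside $Q_{r/2}$ it is clear, since
$|s|+|Y-y|\ge r/4\ge d$ there. We integrate this inequality against the
probability density $\varphi_N(s)\varphi_N(Y-y)$ and obtain
\[
 \Big|\int\Upsilon(s,Y)\,\varphi_N(s)\varphi_N(Y-y)\,ds\,dY-\psi_0(y)\Big|
 \le\frac1{10}+\frac C\Lambda .
\]
Now take $y=y_j$ and $y=y_j+d$. By the choice of $\psi_0$, the right side of
\eqref{split} is at least
\[
 \Big(1-\frac15-\frac C\Lambda-Cd\Big)|\bar a|_1,
\]
with $C$ independent of $\Lambda$ and $n$. We fix $\Lambda$ large. For all large
$n$ this quantity is then at least $\frac12|\bar a|_1$, and \eqref{stab} follows
from \eqref{upper}.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{whitney}}]
We follow Whitney's scheme. Let $\Omega_j$, $j\ge1$, be nonempty compact sets
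exhausting $\Omega$, with $\Omega_j\subset\operatorname{int}\Omega_{j+1}$, and
put $\Omega_0=\Omega_{-1}=\emptyset$. Let
$A_j=\Omega_j\setminus\operatorname{int}\Omega_{j-1}$. Choose $\chi_j\in\cD$
equal to $1$ near $A_j$ and supported in $\Omega\setminus\Omega_{j-2}$. Starting
from $f_0=f$, define
\[
 u_j=\frac{\lambda_j}\pi e^{-\lambda_j|\cdot|^2}*(\chi_jf_{j-1}),\qquad
 v_j=\chi_jf_{j-1}-u_j,
\]
\[
 f_j=f_{j-1}-u_j=(1-\chi_j)f_{j-1}+v_j .
\]
All norms $\norm\cdot_{M,h}$ of these functions are finite, by \eqref{prod} and
because the convolution does not increase them. As $\lambda_j\to\infty$, each
derivative of $v_j$ tends to zero uniformly, while $\norm{v_j}_{M,1/4}$ stays
bounded. So $\norm{v_j}_{M,1/2}\to0$. Moreover $u_j$ is entire, and as
$\lambda_j\to\infty$ it tends to zero uniformly on the set
\[
 \big\{z\in\mathbb C^2:\ \operatorname{Re}z\in\Omega_{j-2},\ \
 |\operatorname{Im}z|\le\tfrac12\dist(\operatorname{Re}z,\supp\chi_j)\big\}.
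\]
We choose the $\lambda_j$ successively, so large that $|u_j|\le2^{-j}$ on this
set and
\[
 \big(1+\norm{1-\chi_{j+1}}_{M,1/2}\big)\norm{v_j}_{M,1/2}
 \le2^{-j}\min_{\Omega_j}\omega .
\]
Then $\tilde f=\sum u_j$ converges uniformly in a complex neighborhood of each
point of $\Omega$, so it is real analytic. Near $A_j$ we have $f_j=v_j$, and
$\chi_i=0$ for $i\ge j+2$. Hence, near $A_j$,
\[
 f-\tilde f=(1-\chi_{j+1})v_j+\sum_{i>j}v_i .
\]
By \eqref{prod} and the choice of the $\lambda_i$, it follows that
$|\p^\alpha(f-\tilde f)|\le\omega M_{|\alpha|}$ on $A_j$. The sets $A_j$ cover
$\Omega$, and the lemma is proved.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BJS}
L.~Bers, F.~John and M.~Schechter, \emph{Partial differential equations},
Interscience, New York, 1964.

\bibitem{BN}
L.~Bers and L.~Nirenberg, \emph{On a representation theorem for linear elliptic
systems with discontinuous coefficients and its applications}, Convegno
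Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954),
Cremonese, Roma, 1955, pp.~111--140.

\bibitem{C}
\'E.~Cartan, \emph{Sur la possibilit\'e de plonger un espace riemannien donn\'e
dans un espace euclidien}, Ann. Soc. Polon. Math. \textbf{6} (1927), 1--7.

\bibitem{F}
K.~O.~Friedrichs, \emph{Symmetric positive linear differential equations}, Comm.
Pure Appl. Math. \textbf{11} (1958), 333--418.

\bibitem{HH}
Q.~Han and J.-X.~Hong, \emph{Isometric embedding of Riemannian manifolds in
Euclidean spaces}, Math. Surveys Monogr., vol.~130, Amer. Math. Soc., 2006.

\bibitem{HHL}
Q.~Han, J.-X.~Hong and C.-S.~Lin, \emph{Local isometric embedding of surfaces
with nonpositive Gaussian curvature}, J. Differential Geom. \textbf{63} (2003),
475--520.

\bibitem{HK}
Q.~Han and M.~Khuri, \emph{On the local isometric embedding in $\rr^3$ of
surfaces with Gaussian curvature of mixed sign}, Comm. Anal. Geom. \textbf{18}
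(2010), 649--704.

\bibitem{H}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I},
2nd ed., Springer, Berlin, 1990.

\bibitem{J}
M.~Janet, \emph{Sur la possibilit\'e de plonger un espace riemannien donn\'e dans
un espace euclidien}, Ann. Soc. Polon. Math. \textbf{5} (1926), 38--43.

\bibitem{K}
M.~Khuri, \emph{Counterexamples to the local solvability of Monge--Amp\`ere
equations in the plane}, Comm. Partial Differential Equations \textbf{32} (2007),
665--674.

\bibitem{KT}
A.~N.~Kolmogorov and V.~M.~Tikhomirov, \emph{$\eps$-entropy and $\eps$-capacity
of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.

\bibitem{L1}
C.-S.~Lin, \emph{The local isometric embedding in $\rr^3$ of 2-dimensional
Riemannian manifolds with nonnegative curvature}, J. Differential Geom.
\textbf{21} (1985), 213--230.

\bibitem{L2}
C.-S.~Lin, \emph{The local isometric embedding in $\rr^3$ of two-dimensional
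Riemannian manifolds with Gaussian curvature changing sign cleanly}, Comm. Pure
Appl. Math. \textbf{39} (1986), 867--887.

\bibitem{LW}
Y.~Luo and Q.~Wang, \emph{A smooth metric without local $C^2$ isometric
immersions in $\rr^3$}, preprint, arXiv:2612.41924.

\bibitem{Ma}
N.~Mandache, \emph{Exponential instability in an inverse problem for the
Schr\"odinger equation}, Inverse Problems \textbf{17} (2001), 1435--1444.

\bibitem{Mo}
C.~S.~Morawetz, \emph{On the non-existence of continuous transonic flows past
profiles I}, Comm. Pure Appl. Math. \textbf{9} (1956), 45--68.

\bibitem{NY1}
N.~Nadirashvili and Y.~Yuan, \emph{Counterexamples for local isometric
embedding}, preprint, arXiv:math/0208127.

\bibitem{NY2}
N.~Nadirashvili and Y.~Yuan, \emph{Improving Pogorelov's isometric embedding
counterexample}, Calc. Var. Partial Differential Equations \textbf{32} (2008),
319--323.

\bibitem{NM}
G.~Nakamura and Y.~Maeda, \emph{Local smooth isometric embeddings of
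low-dimensional Riemannian manifolds into Euclidean spaces}, Trans. Amer. Math.
Soc. \textbf{313} (1989), 1--51.

\bibitem{O}
OpenAI, \emph{A smooth metric with no local isometric immersion into
three-space}, preprint, September 24, 2026, github.com/openai/math.

\bibitem{P}
A.~V.~Pogorelov, \emph{An example of a two-dimensional Riemannian metric
admitting no local realization in $E_3$}, Soviet Math. Dokl. \textbf{12} (1971),
729--730.

\bibitem{W}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in
closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
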